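\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\C}{{\mathbb C}}
\newcommand{\D}{{\mathbb D}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Sp}{{\mathbb S}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\e}{\varepsilon}

\begin{document}

\title[Third Robin eigenvalue: a short proof]{Two disks maximize the third Robin eigenvalue: a short proof by Borsuk's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Among simply-connected planar domains of fixed area, the third Robin eigenvalue approaches its supremum at a pair of equal disks, whenever the perimeter-scaled Robin parameter lies in $[-4\pi,4\pi]$. We give a short, self-contained proof of this theorem of Girouard--Laugesen and Kim--Laugesen, including strictness and asymptotic equality. The trial functions come from quotients of two M\"obius transformations, as in work of Liu, Long and Zou. Once they are indexed by $\Sp^3\times\Sp^3$, orthogonality follows in a few lines from the fact that an odd map of a sphere has odd degree.
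\end{abstract}

\maketitle

\section{\bf Introduction}\label{sec:intro}

Let $\Omega\subset\R^2$ be a bounded Lipschitz domain with area $A$, perimeter $L$ and outward normal $\nu$. For $\alpha\in\R$, the Robin problem
\[
\begin{split}
-\Delta u&=\lambda u\quad\text{in $\Omega$,}\\
\partial_\nu u+\frac{\alpha}{L}u&=0\qquad\text{on $\partial\Omega$,}
\end{split}
\]
has eigenvalues $\lambda_1(\Omega;\alpha/L)\le\lambda_2(\Omega;\alpha/L)\le\cdots$, listed with multiplicity. For $\alpha>0$ they are the squared frequencies of a membrane with an elastically supported edge. Dividing $\alpha$ by $L$ makes each product $\lambda_j(\Omega;\alpha/L)A$ invariant under dilation.

Freitas and Laugesen \cite{FL20} showed that the disk maximizes the second of these products among simply-connected domains when $|\alpha|\le2\pi$. For the third, the extremal shape is the disjoint union $\D\sqcup\D$ of two copies of the unit disk $\D$. Girouard and Laugesen \cite{GL21} proved this for $\alpha\in[-4\pi,0]$, and Kim and Laugesen \cite{KL25} for $\alpha\in(0,4\pi]$. Our purpose is to prove the whole result more simply.

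\begin{theorem}[Two-disk bound on the third Robin eigenvalue; \cite{GL21,KL25}]\label{th:main}
Let $-4\pi\le\alpha\le4\pi$. Every bounded, simply-connected Lipschitz domain $\Omega\subset\R^2$ bounded by a Jordan curve satisfies
\[
\lambda_3(\Omega;\alpha/L)\,A<2\pi\,\lambda_3(\D\sqcup\D;\alpha/4\pi).
\]
For the overlapping disks $\Omega_\e=(\D-1+\e)\cup(\D+1-\e)$, the left side tends to the right side as $\e\to0$.
\end{theorem}

Each eigenvalue of $\D$ appears twice in the spectrum of $\D\sqcup\D$, and so the right side equals $2\pi\lambda_2(\D;\alpha/4\pi)$.

The difficulty in the theorem is to make a trial function orthogonal to the first two eigenfunctions of $\Omega$. We use a family of trial functions $u_{x,y}$, indexed by $x,y\in\Sp^3$, for which
\[
u_{-x,y}=-u_{x,y},\qquad u_{y,x}=\overline{u_{x,y}},\qquad u_{x,x}=1.
\]
If orthogonality always failed, the two inner products would define a map $\Sp^3\times\Sp^3\to\Sp^3$, with degrees $d_1$ and $d_2$ in the two variables. The three identities would then say that $d_1$ is odd, $d_1=d_2$, and $d_1+d_2=0$, which is impossible. That is the entire topological argument.

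\subsection*{Plan of the paper}
Section~\ref{sec:mainproof} derives the theorem from the results that follow it. The trial functions are defined in Section~\ref{sec:trial}, orthogonality is proved in Section~\ref{sec:orthogonality}, and the domains $\Omega_\e$ are treated in Section~\ref{sec:sharp}. Appendix~\ref{sec:disk} recalls the second eigenfunction of the disk and proves the one inequality we need for it. Only textbook results and the separation of variables on the disk are quoted without proof.

\subsection*{Literature on the two-disk bound}
Conformal transplantation of disk eigenfunctions goes back to Szeg\H{o} \cite{S54}. His comparison of $L^2$ norms was extended to positive Robin parameters by Freitas and Laugesen \cite[Section 7]{FL20}, and Lemma~\ref{le:area} is their result. Girouard, Nadirashvili and Polterovich \cite{GNP09} proved the Neumann two-disk bound by folding the disk onto a hyperbolic cap. Bucur and Henrot \cite{BH19} treated arbitrary domains, using trial functions centered at two points. Our estimate of the Rayleigh quotient follows the pattern of \cite{GL21}, and the idea of getting strictness from the lack of regularity of a folded function appears in Girouard and Polterovich \cite{GP10}.

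The proof of Kim and Laugesen \cite{KL25} takes from \cite{GL21} the fold maps, specially normalized conformal maps of the caps, and the limits of those maps as the caps degenerate. It adds a degree theorem for maps that commute with a reflection varying from point to point, descended from lemmas of Petrides \cite{P14} and Karpukhin and Stern \cite{KS24}. None of these tools is needed below.

The closest work to ours is that of Liu, Long and Zou \cite{LLZ26} on Neumann eigenvalues under an upper curvature bound. They use the quotient of two M\"obius transformations, and the conformal splitting in Lemma~\ref{le:sheets} is theirs, along with its proof. They optimize a radial profile for each pair of poles, estimate it by a kernel comparison, prove its continuity as the poles merge or reach the boundary, and compute a degree of $-2$ from the boundary faces of the parameter space. Wang and Wang \cite{WW26} treat the Robin problem on surfaces by a two-pole Green function method together with concavity of a Riccati function. The flat case of their theorem contains the inequality in Theorem~\ref{th:main}. Both papers go well beyond the planar setting.

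The present proof differs in two ways. The profile is fixed once and for all, so that continuity in the parameters is immediate and no comparison of profiles or of unequal disks arises. And each M\"obius transformation keeps its rotation parameter, so that the parameter space has no boundary and the degrees can be read off from symmetries, with no homotopy to construct. We have not seen this form of the orthogonality argument elsewhere.

\section{\bf Proof of Theorem~\ref{th:main}}\label{sec:mainproof}

Write $\Lambda=\lambda_2(\D;\alpha/4\pi)$. As recalled in Appendix~\ref{sec:disk}, this eigenvalue is nonnegative and has an eigenfunction $v=g(r)e^{i\theta}$ with $g$ real and $g(1)=1$. Put
\[
E=\int_\D|\nabla v|^2\,dA>0,\qquad \mu=\frac1\pi\int_\D|v|^2\,dA .
\]
Green's formula and the boundary condition for $v$ give
\begin{equation}\label{eq:green}
2E+\alpha=2\pi\Lambda\mu .
\end{equation}

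Abbreviate $\lambda_3=\lambda_3(\Omega;\alpha/L)$, and let $f_1>0$ and $f_2$ be real orthonormal eigenfunctions for the first two eigenvalues of $\Omega$. By the Rayleigh principle, every complex-valued $u\in H^1(\Omega)$ orthogonal to $f_1$ and $f_2$ in $L^2(\Omega)$ satisfies
\begin{equation}\label{eq:rayleigh}
\lambda_3\int_\Omega|u|^2\,dA\le\int_\Omega|\nabla u|^2\,dA+\frac{\alpha}{L}\int_{\partial\Omega}|u|^2\,ds ,
\end{equation}
with equality only if $-\Delta u=\lambda_3u$.

\smallskip\noindent
\boxed{\text{Step 1 --- choose the trial function.}}
In Section~\ref{sec:trial} we extend $v$ to the Riemann sphere by inversion and define trial functions $u=v\circ F$, where $F$ is meromorphic on $\Omega$ and $|F|=1$ on $\partial\Omega$. By Proposition~\ref{pr:vanish}, one of them is orthogonal to $f_1$ and $f_2$. Its $F$ is nonconstant, since otherwise $u$ would be a nonzero constant orthogonal to $f_1>0$.

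Hence by Lemma~\ref{le:sheets}, $u\in H^1(\Omega)$ and $|u|=1$ on $\partial\Omega$. Moreover, up to a null set, $\Omega$ is the disjoint union of $m\in\{1,2\}$ conformal images $h_j(\D)$, with $u\circ h_j$ equal to $v$ or $\overline v$.

\smallskip\noindent
\boxed{\text{Step 2 --- estimate the Rayleigh quotient.}}
The Dirichlet integral is conformally invariant, so the right side of \eqref{eq:rayleigh} equals $mE+\alpha$. Lemma~\ref{le:area}, applied to each piece, gives
\[
\int_\Omega|u|^2\,dA=\sum_j\int_\D g^2|h_j'|^2\,dA\ge\mu\sum_j\int_\D|h_j'|^2\,dA=\mu A .
\]
Using \eqref{eq:green} and $\Lambda\ge0$, we obtain
\begin{equation}\label{eq:chain}
\lambda_3\int_\Omega|u|^2\,dA\le mE+\alpha\le2E+\alpha=2\pi\Lambda\mu\le\frac{2\pi\Lambda}{A}\int_\Omega|u|^2\,dA .
\end{equation}
Thus $\lambda_3A\le2\pi\Lambda$.

\smallskip\noindent
\boxed{\text{Step 3 --- rule out equality.}}
Suppose $\lambda_3A=2\pi\Lambda$. Then equality holds throughout \eqref{eq:chain}, so $m=2$ and $u$ is an eigenfunction. In particular, $u$ is real analytic in $\Omega$.

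The function $g$ in \eqref{eq:g} is odd and entire, so $v_0=g(r)e^{i\theta}$ is real analytic on all of $\C$. We have $u=v_0\circ F$ on the nonempty open set $\{|F|<1\}$, and hence on the connected set obtained by removing the pole of $F$ from $\Omega$. Since $m=2$, Lemma~\ref{le:sheets} shows that $F$ takes every real value $r>1$. Where $F=r$, we have $u=g(1/r)$ by \eqref{eq:extend}. Therefore
\[
g(1/r)=g(r)\qquad\text{for all $r>1$.}
\]
This is false for $g(r)=r$. It is also false for $g(r)=J_1(kr)/J_1(k)$, which is positive on $(0,1]$ and has zeros in $(1,\infty)$. So $\lambda_3A<2\pi\Lambda$.

Finally, the area of $\Omega_\e$ tends to $2\pi$, and so the assertion about $\Omega_\e$ follows from this upper bound and the lower bound in Proposition~\ref{pr:sharp}. \qed

\subsubsection*{Remark}
Each end of the parameter range has one role. The condition $\alpha\ge-4\pi$ makes $\Lambda$ nonnegative, and the condition $\alpha\le4\pi$ enters through Lemma~\ref{le:area}.

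\section{\bf M\"obius transformations, inversion, and trial functions}\label{sec:trial}

\subsection*{M\"obius transformations}
Write a point of the unit sphere $\Sp^3\subset\C^2$ as
\[
x=\big(w,\sqrt{1-|w|^2}\,p\big),\qquad|w|\le1,\quad|p|=1,
\]
and define
\[
M_x(z)=\frac{w+pz}{1+\overline wpz}=w+\frac{(1-|w|^2)pz}{1+\overline wpz}.
\]
If $|w|<1$ then $M_x$ is a conformal automorphism of $\D$. If $|w|=1$ then $x$ does not determine $p$, but $M_x$ is the constant $w$ whichever $p$ is used. For each $z\in\D$, the value $M_x(z)$ is continuous in $x\in\Sp^3$. Where $|w|=1$, this follows from the bound $|M_x(z)-w|\le(1-|w|^2)/(1-|z|)$. Changing the signs of $w$ and $p$ shows that
\begin{equation}\label{eq:Modd}
M_{-x}=-M_x .
\end{equation}
(A solid torus is collapsed to $\Sp^3$ in \cite{KL25} too, with $p$ there being the direction of a cap.)

\subsection*{Inversion}
Extend $v$ from $\overline\D$ to the Riemann sphere by
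\begin{equation}\label{eq:extend}
v(re^{i\theta})=g(1/r)e^{i\theta}\quad\text{for $r>1$,}\qquad v(\infty)=0 .
\end{equation}
This is the even reflection across the equator of a function that is smooth on a closed hemisphere. Hence $v$ is bounded and Lipschitz in the spherical metric. From the definition,
\begin{equation}\label{eq:vsym}
v(-\zeta)=-v(\zeta),\qquad v(1/\zeta)=\overline{v(\zeta)},\qquad v(1)=1 .
\end{equation}

\subsection*{Trial functions}
Let $B:\Omega\to\D$ be a Riemann map. Since $\partial\Omega$ is a Jordan curve, $B$ extends to a homeomorphism of the closures, by Carath\'eodory's theorem. For $x,y\in\Sp^3$, regard $M_x/M_y$ as a rational function and put
\[
F_{x,y}=\frac{M_x}{M_y}\circ B,\qquad u_{x,y}=v\circ F_{x,y}.
\]
Then $F_{x,y}$ maps $\overline\Omega$ continuously into the Riemann sphere, and $|F_{x,y}|=1$ on $\partial\Omega$. By \eqref{eq:Modd} and \eqref{eq:vsym},
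\begin{equation}\label{eq:usym}
u_{-x,y}=-u_{x,y},\qquad u_{y,x}=\overline{u_{x,y}},\qquad u_{x,x}=1 .
\end{equation}

\begin{lemma}[Splitting into at most two conformal disks; compare \cite{LLZ26}]\label{le:sheets}
Suppose $F=F_{x,y}$ is nonconstant, and let $u=u_{x,y}$. Then $u\in H^1(\Omega)$ and $|u|=1$ on $\partial\Omega$. The open sets
\[
\Omega_1=\{|F|<1\},\qquad\Omega_2=\{|F|>1\}
\]
cover $\Omega$ up to a null set. If $\Omega_1$ is nonempty then $F$ maps it conformally onto $\D$, and the inverse map $h_1$ satisfies $u\circ h_1=v$. If $\Omega_2$ is nonempty then $1/F$ maps it conformally onto $\D$, and the inverse map $h_2$ satisfies $u\circ h_2=\overline v$.
\end{lemma}

\begin{proof}
A rational function is a smooth self-map of the sphere, so $v\circ(M_x/M_y)$ is Lipschitz on $\overline\D$. Its composition $u$ with $B$ is bounded and locally Lipschitz, and has the same finite Dirichlet integral. Thus $u\in H^1(\Omega)$. Also $u$ is continuous on $\overline\Omega$, with $|u|=g(1)=1$ on the boundary. The set $\{|F|=1\}$ is null because $F$ is meromorphic and nonconstant.

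Since $|F|=1$ on $\partial\Omega_1$, the restriction of $F$ to any component of $\Omega_1$ is a proper holomorphic map into $\D$. Such a map takes all values in $\D$ the same positive number of times, counting multiplicity. But $F$ has at most one zero in $\Omega$, counting multiplicity. So there is at most one component, and $F$ maps it bijectively onto $\D$. The same reasoning applies to $1/F=F_{y,x}$ on $\Omega_2$. The formulas for $u\circ h_j$ follow from $u=v\circ F=\overline{v\circ(1/F)}$.
\end{proof}

\section{\bf Orthogonality of trial functions}\label{sec:orthogonality}

Define $V:\Sp^3\times\Sp^3\to\C^2$ by
\[
V(x,y)=\left(\int_\Omega u_{x,y}f_1\,dA\,,\ \int_\Omega u_{x,y}f_2\,dA\right).
\]
If $(x_n,y_n)\to(x,y)$ then $u_{x_n,y_n}\to u_{x,y}$ at every point of $\Omega$ where $M_y\circ B\ne0$, which excludes at most one point. Since $v$ is bounded, $V$ is continuous by dominated convergence.

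We use Borsuk's theorem: a continuous map $\phi:\Sp^n\to\Sp^n$ with $\phi(-x)=-\phi(x)$ for all $x$ has odd degree \cite[Proposition 2B.6]{H02}.

\begin{proposition}[Existence of an orthogonal trial function]\label{pr:vanish}
There is a pair $(x,y)\in\Sp^3\times\Sp^3$ with $V(x,y)=0$.
\end{proposition}

\begin{proof}
If not, then $W=V/|V|$ maps $\Sp^3\times\Sp^3$ continuously to $\Sp^3$. Fix $e\in\Sp^3$, and let $d_1,d_2,d$ be the degrees of
\[
x\mapsto W(x,e),\qquad x\mapsto W(e,x),\qquad x\mapsto W(x,x).
\]
The two projections identify $H_3(\Sp^3\times\Sp^3)$ with $\Z\oplus\Z$, and the spheres $\Sp^3\times\{e\}$, $\{e\}\times\Sp^3$ and the diagonal represent $(1,0)$, $(0,1)$ and $(1,1)$. Hence $d=d_1+d_2$.

Now apply the three identities in \eqref{eq:usym}. The first gives $W(-x,e)=-W(x,e)$, so $d_1$ is odd. The second gives $W(e,x)=\overline{W(x,e)}$, because $f_1$ and $f_2$ are real. Conjugation on $\C^2=\R^4$ has determinant $+1$, so $d_2=d_1$. Thus $d=2d_1\ne0$. But the third identity makes $W(x,x)$ constant, so $d=0$, a contradiction.
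\end{proof}

\section{\bf Asymptotic equality}\label{sec:sharp}

For $0<\e<1$ the set $\Omega_\e$ is a Lipschitz Jordan domain, and its perimeter $L_\e$ tends to $4\pi$ as $\e\to0$. The next result is due to Girouard and Laugesen \cite[Section 8]{GL21}. We prove it by cutting $\Omega_\e$ in half.

\begin{proposition}[Lower bound for overlapping disks]\label{pr:sharp}
\[
\liminf_{\e\to0}\lambda_3(\Omega_\e;\alpha/L_\e)\ge\Lambda .
\]
\end{proposition}

\begin{proof}
The imaginary axis cuts $\Omega_\e$ into two congruent copies of $\{z\in\D:\operatorname{Re}z<1-\e\}$. This truncated disk is the image of $\D$ under the bi-Lipschitz map
\[
T_\e(re^{i\theta})=\rho_\e(\theta)\,re^{i\theta},\qquad\rho_\e(\theta)=\frac{1-\e}{\max(\cos\theta,1-\e)} .
\]
With $\theta_\e=\arccos(1-\e)$ we have $1-\e\le\rho_\e\le1$ and $|\rho_\e'|\le\tan\theta_\e\to0$. So the derivative of $T_\e$ tends to the identity in $L^\infty$. Further, $T_\e$ fixes each point of the boundary arc $\theta_\e\le|\theta|\le\pi$, which is the part that corresponds to $\partial\Omega_\e$.

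Pulling back each half by $T_\e$ gives an injective linear map $u\mapsto\widetilde u$ from $H^1(\Omega_\e)$ to $H^1(\D\sqcup\D)$. Let $Q_\e$ and $Q$ be the quadratic forms on the right of \eqref{eq:rayleigh} for $\Omega_\e$ and for $\D\sqcup\D$, with boundary coefficients $\alpha/L_\e$ and $\alpha/4\pi$. A change of variable shows that, uniformly in $u$,
\[
\|u\|_{L^2}^2=(1+o(1))\|\widetilde u\|_{L^2}^2,\qquad Q_\e(u)=Q(\widetilde u)+o(1)\|\widetilde u\|_{H^1}^2 .
\]
Here the two omitted arcs $|\theta|<\theta_\e$ contribute $O(\theta_\e^{1/2})\|\widetilde u\|_{H^1}^2$, by Cauchy--Schwarz and boundedness of the trace $H^1(\D)\to L^4(\partial\D)$. The trace inequality on the disk also gives $\|\widetilde u\|_{H^1}^2\le2Q(\widetilde u)+C\|\widetilde u\|_{L^2}^2$, with $C$ depending only on $\alpha$.

In the span of the first three eigenfunctions of $\Omega_\e$, choose $u$ such that $\|\widetilde u\|_{L^2}=1$ and $\widetilde u$ is orthogonal to the ground state of each disk. Then $Q(\widetilde u)\ge\Lambda$, and so
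\[
\lambda_3(\Omega_\e;\alpha/L_\e)\,\|u\|_{L^2}^2\ge Q_\e(u)\ge(1-o(1))Q(\widetilde u)-o(1)\ge\Lambda-o(1).
\]
Since $\|u\|_{L^2}\to1$, the proposition follows.
\end{proof}

\appendix

\section{\bf The second Robin eigenfunction of the disk}\label{sec:disk}

Put $\beta=\alpha/4\pi\in[-1,1]$. Separation of variables (see \cite[Section 5]{FL20}) shows that $\Lambda=\lambda_2(\D;\beta)$ is zero for $\beta=-1$ and positive for $\beta>-1$, and that it has an eigenfunction $g(r)e^{i\theta}$ with $g>0$ on $(0,1]$. With the normalization $g(1)=1$ and with $k=\sqrt\Lambda$,
\begin{equation}\label{eq:g}
g(r)=\begin{cases}r&\text{if $\beta=-1$,}\\ J_1(kr)/J_1(k)&\text{if $\beta>-1$.}\end{cases}
\end{equation}
Although $g$ is not monotonic when $\beta>0$, the mean of $g^2$ over concentric disks is monotonic, and that suffices for the following comparison.

\begin{lemma}[Comparison of $L^2$ norms; \cite{S54,FL20}]\label{le:area}
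Let $\mu$ be the mean of $g^2$ over $\D$. If $h$ maps $\D$ conformally onto a domain of finite area, then
\[
\int_\D g^2|h'|^2\,dA\ge\mu\int_\D|h'|^2\,dA .
\]
\end{lemma}

\begin{proof}
Let $G(r)=2r^{-2}\int_0^rg(s)^2s\,ds$, so that $G(1)=\mu$. We claim $G$ is nondecreasing on $(0,1]$. If $\beta=-1$ then $G=r^2/2$. If $\beta>-1$ then Lommel's integral \cite[\S5.11]{W44},
\[
\int_0^tJ_1(s)^2s\,ds=\frac{t^2}{2}\big(J_1(t)^2-J_0(t)J_2(t)\big),
\]
gives
\[
rG'(r)=2\big(g(r)^2-G(r)\big)=\frac{2J_0(kr)J_2(kr)}{J_1(k)^2}.
\]
On $(0,k]$ we have $J_1>0$. The identities $(t^2J_2)'=t^2J_1$ and $J_0'=-J_1$ show that $J_2$ is positive and $J_0$ is decreasing there. The Robin condition $g'(1)=-\beta$ gives
\[
kJ_0(k)=kJ_1'(k)+J_1(k)=(1-\beta)J_1(k)\ge0 .
\]
Thus $J_0\ge0$ on $(0,k]$, which proves the claim. In particular $G\le\mu$.

Write $h'(z)=\sum_{n\ge0}c_nz^n$. The function $(g^2-\mu)r$ has the antiderivative $r^2(G-\mu)/2$, which vanishes at $0$ and $1$. By Parseval's identity and integration by parts,
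\begin{align*}
\int_\D(g^2-\mu)|h'|^2\,dA
&=2\pi\sum_{n\ge0}|c_n|^2\int_0^1(g^2-\mu)\,r^{2n+1}\,dr\\
&=2\pi\sum_{n\ge0}n|c_n|^2\int_0^1(\mu-G)\,r^{2n+1}\,dr\ \ge\ 0 .
\end{align*}
Termwise integration is valid because $g$ is bounded and $h'\in L^2(\D)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BH19} D. Bucur and A. Henrot, \emph{Maximization of the second non-trivial Neumann eigenvalue}, Acta Math. 222 (2019), 337--361.

\bibitem{FL20} P. Freitas and R. S. Laugesen, \emph{From Steklov to Neumann and beyond, via Robin: the Szeg\H{o} way}, Canad. J. Math. 72 (2020), 1024--1043.

\bibitem{GL21} A. Girouard and R. S. Laugesen, \emph{Robin spectrum: two disks maximize the third eigenvalue}, Indiana Univ. Math. J. 70 (2021), 2711--2742.

\bibitem{GNP09} A. Girouard, N. Nadirashvili and I. Polterovich, \emph{Maximization of the second positive Neumann eigenvalue for planar domains}, J. Differential Geom. 83 (2009), 637--661.

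\bibitem{GP10} A. Girouard and I. Polterovich, \emph{On the Hersch--Payne--Schiffer inequalities for Steklov eigenvalues}, Funct. Anal. Appl. 44 (2010), 106--117.

\bibitem{H02} A. Hatcher, \emph{Algebraic Topology}, Cambridge University Press, 2002.

\bibitem{KS24} M. Karpukhin and D. Stern, \emph{Min-max harmonic maps and a new characterization of conformal eigenvalues}, J. Eur. Math. Soc. 26 (2024), 4071--4129.

\bibitem{KL25} H. N. Kim and R. S. Laugesen, \emph{Two disks maximize the third Robin eigenvalue: positive parameters}, arXiv:2501.15029 (2025).

\bibitem{LLZ26} M. Liu, Z. Long and W. Zou, \emph{A sharp two-disk bound for the second positive Neumann eigenvalue under a curvature upper bound}, arXiv:2609.26609 (2026).

\bibitem{P14} R. Petrides, \emph{Maximization of the second conformal eigenvalue of spheres}, Proc. Amer. Math. Soc. 142 (2014), 2385--2394.

\bibitem{S54} G. Szeg\H{o}, \emph{Inequalities for certain eigenvalues of a membrane of given area}, J. Rational Mech. Anal. 3 (1954), 343--356.

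\bibitem{WW26} X. Wang and Z. Wang, \emph{On the isoperimetric inequality for the third Robin eigenvalue on surfaces}, arXiv:2610.34134 (2026).

\bibitem{W44} G. N. Watson, \emph{A Treatise on the Theory of Bessel Functions}, second edition, Cambridge University Press, 1944.

\end{thebibliography}

\end{document}
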